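\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A necessary and sufficient mass-density condition in modified logarithmic potential theory}
\author{Claude}
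\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which reference measures give a large deviation principle, with the weighted energy as rate, for ensembles with interaction $|x-y||f(x)-f(y)|$ on a closed set in the plane. The answer is a mass-density condition expressed through capacity. On strongly regular sets it also characterizes the strong Bernstein-Markov measures for the functions $p(g(z))q(f(z))$. The same method shows that the sufficient condition $\Lambda^*$ of Stahl and Totik for regularity of a measure is necessary.
\end{abstract}

\section{Introduction}

The classical way to compare supremum norms and $L^p(\nu)$ norms of polynomials on a compact set $K\subset\C$ is to assume that $\nu$ gives enough mass to small disks: for some $T,r_0>0$,
\begin{equation}\label{md}
\nu(D(z,r))\ge r^T\qquad\text{for } z\in K,\ 0<r\le r_0 .
\end{equation}
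Stahl and Totik \cite[Theorem 4.2.3]{StT} showed that it is enough to have this on sets of nearly full logarithmic capacity. With
$$A_r=A_r^T(\nu):=\{z\in\C:\ \nu(D(z,r))\ge r^T\},$$
their criterion $\Lambda^*$ asks that $\capa(A_r)\to\capa(\supp\nu)$ as $r\to0$, for some $T$. It implies that $\nu$ is regular in the sense of orthogonal polynomials. To our knowledge it has been an open question whether it is necessary; see \cite[Section 3]{BLPW} and \cite{P,To}.

Bloom, Levenberg, Totik and Wielonsky \cite{BLTW} used (\ref{md}) to study a modified problem. Given a closed set $K\subset\C$, a continuous $f:K\to\C$, a lower semicontinuous weight $Q:K\to(-\infty,\infty]$ and a positive Borel measure $\nu$ on $K$, consider the probability measures
\begin{equation}\label{prob}
\frac1{Z_k}\prod_{0\le i<l\le k}|z_i-z_l|\,|f(z_i)-f(z_l)|\ \prod_{i=0}^k e^{-kQ(z_i)}d\nu(z_i)
\end{equation}
on $K^{k+1}$, and the energy of a probability measure $\mu\in\MM(K)$,
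$$E^Q(\mu):=\iint W\,d\mu\,d\mu,\qquad W(x,y):=\log\frac1{|x-y||f(x)-f(y)|}+Q(x)+Q(y).$$
For $K$ compact and $f$ holomorphic, they derive a large deviation principle (LDP) with rate $E^Q-\min E^Q$ for the empirical measures from a strong Bernstein-Markov property of $\nu$ \cite[Theorem 5.8]{BLTW}. They obtain that property from (\ref{md}) when $K$ is strongly regular and a condition on the position of $f(K)$ holds \cite[Theorem 4.13]{BLTW}.

In this paper we replace these sufficient conditions by one that is necessary and sufficient. Let $K$ be any closed set, let $Q$ be continuous, and assume the weak growth conditions (\ref{hyp}), which are automatic for $K$ compact and $\nu$ finite. Let $f$ be holomorphic and nowhere locally constant or, more generally, nondegenerate in the sense of Definition \ref{nondeg}. We prove in Theorem \ref{main} that \emph{the LDP holds if and only if}
\begin{equation}\label{Lam}
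\liminf_{r\to0}\ \capa\bigl(D\cap A_r^T(\nu)\bigr)\ge\capa(D\cap K)\qquad\text{for every open disk } D.
\end{equation}
Here one may require (\ref{Lam}) for some $T>0$ or, equivalently, for every $T>2$. The condition involves neither $f$ nor $Q$, and no regularity of $K$ is assumed. Theorem \ref{general} gives the corresponding characterization for \emph{every} continuous $f$ and every lower semicontinuous $Q$, by a condition of the same form on the graph of $f$.

The potential theory behind (\ref{Lam}) is developed in section 2. In section 3 we discretize it, matching the radius $r$ with the number $n$ of points through $\log(1/r)\asymp n$. This also shows that $\Lambda^*$ is equivalent to regularity (Corollary \ref{reg}). Section 4 shows that on strongly regular sets (\ref{Lam}) is equivalent to the strong Bernstein-Markov property of \cite{BLTW}. Section 5 contains the probabilistic results, and section 6 gives examples concerning the hypotheses.

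The ensembles (\ref{prob}) go back to Muttalib \cite{Mu} and Borodin \cite{Bo}. Eichelsbacher, Sommerauer and Stolz \cite{ESS} proved an LDP for integer powers $f$. Butez \cite{Bu} treated $C^1$ functions with positive derivative on the half line, with $d\nu=x^{b-1}dx$. He allows $f$ to be unbounded at the origin, which we do not. Weakly confining weights for the usual log-gas were handled by Hardy \cite{H}.

For general interactions, Chafa\"\i, Gozlan and Zitt \cite{CGZ}, Dupuis, Laschos and Ramanan \cite{DLR} and Garc\'\i a-Zelada \cite{GZ} prove an LDP when measures can be approximated in energy by measures absolutely continuous with respect to $\nu$. This is not necessary; it fails, for instance, for all discrete $\nu$.

The closest converse we know is due to Berman \cite{Be}. For the usual Coulomb gas he characterizes the approximation property just mentioned. He also shows \cite[Theorem 4.12]{Be} that the LDP is equivalent to the Bernstein-Markov inequality when $\nu$ has regular compact support in $\R$ and does not charge polar sets. Our Definition \ref{defC} is a scale-dependent version of that approximation property. We also use Cartan's Hilbert space method \cite{La} and the deletion method of probabilistic combinatorics \cite[Chapter 3]{AS}.

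\section{General potential theory results}

We work in $\C^m$; the case $m=2$ will be used for the graph of $f$. Points are written $x=(x^1,\dots,x^m)$, and $B(x,r)$ is the open ball for the maximum norm. Let $\MM_c(S)$ be the set of probability measures with compact support in $S$, and put
$$N(x,y):=\sum_{j=1}^m\log\frac1{|x^j-y^j|},\qquad \EE(\mu):=\iint N\,d\mu\,d\mu,\qquad \capa(S):=\sup_{\mu\in\MM_c(S)}e^{-\EE(\mu)},$$
with $\capa(\emptyset)=0$. For $m=1$ these are the logarithmic energy $I(\mu)$ and the logarithmic capacity. Let $\MM_e(S)$ consist of the $\mu\in\MM_c(S)$ with $\EE(\mu)<\infty$. We metrize weak convergence by the bounded Lipschitz distance $d$.

We use two classical facts \cite[Chapter I, \S4]{La}. On a disk of diameter less than $R$, the kernel $\log(R/|x-y|)$ is strictly positive definite on differences of measures of finite energy. Moreover (Cartan), a sequence of probability measures on such a disk which is Cauchy in the associated norm and converges weakly also converges in norm.

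On a given bounded subset of $\C^m$ we fix $b$ so large that $N+b\ge0$ and the first fact applies in each coordinate. Then $N+b$ defines a semi-inner product $\langle\cdot,\cdot\rangle$, with $\|\mu\|^2=\EE(\mu)+b$ for probability measures, and $\|\mu-\sigma\|=0$ forces $\mu$ and $\sigma$ to have the same marginals.

We say that $\mu_j\to\mu$ \emph{in energy} if the supports lie in a fixed bounded set, $\mu_j\to\mu$ weakly, and $\limsup\EE(\mu_j)\le\EE(\mu)<\infty$. Two observations will be used repeatedly.
\begin{enumerate}
\item[(a)] For a weakly convergent sequence, convergence in energy is equivalent to $\|\mu_j-\mu\|\to0$. This follows from the parallelogram law and the lower semicontinuity of $\EE$. Hence it is preserved by convex combinations.
\item[(b)] If $\mu_j\to\mu$ in energy and $X_j$ are compact sets with $\mu_j(X_j)\to1$, then the normalized restrictions of $\mu_j$ to $X_j$ tend to $\mu$ in energy, because $N+b\ge0$.
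\end{enumerate}

In this section and the next, $\lambda$ is a finite Borel measure with compact support in $\C^m$, and
$$A_r=A^T_r(\lambda):=\{w\in\C^m:\ \lambda(B(w,r))\ge r^T\}.$$
This set lies within distance $r$ of $\supp\lambda$.

\begin{definition}\label{defC}
$\CC_T(\lambda)$ is the set of $\mu\in\MM_e(\C^m)$ which are limits in energy, as $r\to0$, of measures $\mu_r\in\MM_c(A_r)$ defined for all small $r$. We call $\lambda$ \emph{$T$-dense on} $S$ if
\begin{equation}\label{dense}
\liminf_{r\to0}\capa(O\cap A_r)\ge\capa(O\cap S)
\end{equation}
for every bounded open set $O\subset\C^m$.
\end{definition}

The set $\CC_T(\lambda)$ is convex by (a), and it is closed under convergence in energy by a diagonal argument.

From now on, $S$ denotes a bounded Borel set on which the first coordinate is one-to-one. A compact $L\subset S$ of positive capacity then carries a unique probability measure $\mu_L$ of minimal energy, since two minimizers have the same first marginal.

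\begin{proposition}\label{crit}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\MM_e(S)\subset\CC_T(\lambda)$;
\item[(ii)] $\lambda$ is $T$-dense on $S$;
\item[(iii)] $\mu_L\in\CC_T(\lambda)$ for every compact $L\subset S$ of positive capacity.
\end{enumerate}
If $m=1$, they are also equivalent to
\begin{enumerate}
\item[(iv)] (\ref{dense}) holds for all open disks $O$ of radius at most $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Given $\mu\in\MM_e(O\cap S)$, restrict the measures $\mu_r$ to a compact neighborhood of $\supp\mu$ in $O$. By (b), $\liminf\capa(O\cap A_r)\ge e^{-\EE(\mu)}$.

(ii)$\Rightarrow$(iii). Apply (\ref{dense}) to the $1/j$-neighborhoods of $L$. A diagonal choice gives $\mu_r\in\MM_c(A_r)$, supported in neighborhoods shrinking to $L$, with $\limsup\EE(\mu_r)\le\EE(\mu_L)$. Every weak limit is a minimizer on $L$, so $\mu_r\to\mu_L$ in energy.

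(iii)$\Rightarrow$(i). Let $\mu\in\MM_e(S)$ and $X=\supp\mu$. The convex set $\CC=\CC_T(\lambda)\cap\MM_c(X)$ contains $\mu_X$. A sequence in $\CC$ minimizing the distance to $\mu$ is Cauchy. A subsequence converges weakly, hence in norm by Cartan's theorem for each marginal, to some $\sigma\in\CC$. Consequently $\langle\mu-\sigma,\tau-\sigma\rangle\le0$ for all $\tau\in\CC$.

Let $h(x)=\int (N(x,y)+b)\,d(\mu-\sigma)(y)$, with $h=0$ where this is undefined. It is integrable for every measure of finite energy on $X$. The set $\{h\ge\int h\,d\mu\}$ contains a compact $L\subset X$ with $\mu(L)>0$. Then $\capa(L)>0$, so $\mu_L\in\CC$ and
$$\|\mu-\sigma\|^2=\int h\,d\mu-\int h\,d\sigma\le\int h\,d\mu_L-\int h\,d\sigma=\langle\mu-\sigma,\mu_L-\sigma\rangle\le0 .$$
Thus $\mu=\sigma\in\CC_T(\lambda)$.

Since (ii) implies (iv), it remains to prove (iv)$\Rightarrow$(i). Let $\mu\in\MM_e(S)$ and $0<\delta<1/30$. Cut the plane into a grid of half-open squares $R_i$ of side $\delta$, and keep those with $a_i:=\mu(R_i)>0$. Let $D_i$ be the concentric open disk of radius $\delta$, and let $\mu_i=\mu|_{R_i}/a_i\in\MM_e(D_i\cap S)$. By (iv), for all small $r$ there are $\tau_i\in\MM_c(D_i\cap A_r)$ with $I(\tau_i)\le I(\mu_i)+1$. The measure $\tau=\sum a_i\tau_i$ satisfies $d(\tau,\mu)\le2\delta$.

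Call $i$ and $l$ neighbors if the centers of $R_i$ and $R_l$ are at most $10\delta$ apart. Each index has at most $441$ neighbors, itself included. For neighbors, positive definiteness bounds the mutual energy:
$$2a_ia_lI(\tau_i,\tau_l)\le a_i^2I(\tau_i)+a_l^2I(\tau_l).$$
So these pairs contribute to $I(\tau)$ at most
$$441\iint_{|x-y|\le2\delta}\Bigl(1+\log\frac1{|x-y|}\Bigr)d\mu(x)\,d\mu(y),$$
which tends to $0$ with $\delta$.

If $i,l$ are not neighbors and $x\in R_i$, $y\in R_l$, $x'\in D_i$, $y'\in D_l$, then $|x-y|\ge8\delta$ and $|x'-y'|\ge|x-y|-4\delta$. These pairs therefore contribute at most the $\mu\otimes\mu$ integral of $-\log(|x-y|-4\delta)$ over the union of the corresponding sets $R_i\times R_l$. This tends to $I(\mu)$ as $\delta\to0$, by dominated convergence. Hence $\mu\in\CC_T(\lambda)$.
\end{proof}

\begin{corollary}\label{local}
\begin{enumerate}
\item For $V$ open, $\lambda$ is $T$-dense on $S\cap V$ if and only if $\lambda|_V$ is.
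\item If $\lambda$ is $T$-dense on $S\cap V$ for each $V$ in a family of open sets covering $S$ up to a set of capacity zero, then $\lambda$ is $T$-dense on $S$.
\end{enumerate}
\end{corollary}

\begin{proof}
For 1., the measures approximating $\mu\in\MM_e(S\cap V)$ may be restricted, by (b), to a compact neighborhood $X\subset V$ of $\supp\mu$. For small $r$ we have $X\cap A_r^T(\lambda)=X\cap A_r^T(\lambda|_V)$.

For 2., a measure $\mu\in\MM_e(S)$ does not charge the uncovered set. By (b) it is a limit in energy of its normalized restrictions to finite disjoint unions of compact sets, each contained in some $S\cap V$. These restrictions lie in $\CC_T(\lambda)$ by convexity.
\end{proof}

\section{Discretization and regular measures}

For a configuration $\bx=(x_1,\dots,x_n)$ and a kernel $G$, write
$$\delta_\bx:=\frac1n\sum_{i=1}^n\delta_{x_i},\qquad G[\bx]:=\frac1{n(n-1)}\sum_{i\ne l}G(x_i,x_l).$$
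If $G$ is lower semicontinuous and bounded below, then truncating $G$ shows that
\begin{equation}\label{lsc}
n\to\infty,\ \ \delta_\bx\to\mu\quad\Longrightarrow\quad\liminf G[\bx]\ge\iint G\,d\mu\,d\mu .
\end{equation}
If $G\ge0$ and $\by$ consists of $n$ of the $n'$ points of $\bx$, then
\begin{equation}\label{sub}
G[\by]\le\frac{n'(n'-1)}{n(n-1)}\,G[\bx],\qquad d(\delta_\bx,\delta_\by)\le2\Bigl(1-\frac n{n'}\Bigr).
\end{equation}

A sequence of configurations in a fixed bounded set \emph{approximates} $\mu\in\MM_e(\C^m)$ if $n\to\infty$, $\delta_\bx\to\mu$ and $\limsup N[\bx]\le\EE(\mu)$. By (\ref{sub}) for $N+b$, this survives the deletion of $o(n)$ points. We call $\bx$ \emph{$\rho$-separated} if $|x_i^j-x_l^j|\ge\rho$ for all $j$ and all $i\neq l$.

\begin{lemma}\label{delete}
If the configurations $\bx$ approximate $\mu$ and $c>0$, then they can be made $e^{-cn}$-separated by deleting $o(n)$ points.
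\end{lemma}

\begin{proof}
Since $\min(N,M)$ is continuous,
$$\limsup\,(N-M)^+[\bx]\le\eta(M):=\iint(N-M)^+d\mu\,d\mu,$$
and $\eta(M)\to0$ as $M\to\infty$. A pair violating the separation has $N(x_i,x_l)\ge cn-C$, with $C$ fixed. So the number of such pairs is at most $n^2(\eta(M)+o(1))/(cn-C-M)$. As $M$ is arbitrary, this number is $o(n)$. Delete one point of each such pair.
\end{proof}

\begin{definition}
For $\mu\in\MM_e(\C^m)$ let
$$\Omega_n(\mu,\epsilon):=\{\bx\in(\C^m)^n:\ d(\delta_\bx,\mu)<\epsilon,\ N[\bx]<\EE(\mu)+\epsilon\}.$$
We call $\mu$ \emph{$\lambda$-accessible} if, for every $\epsilon>0$, we have $\lambda^n(\Omega_n(\mu,\epsilon))\ge e^{-\epsilon n^2}$ for all large $n$.
\end{definition}

We allow several reference measures in the next lemma in order to treat discontinuous weights later.

\begin{lemma}\label{sample}
Let $\mu=\sum_{s=1}^pa_s\mu_s$ be a convex combination of measures $\mu_s\in\CC_T(\lambda_s)$, and let $\epsilon>0$. For all large $n$ there are labels $s_1,\dots,s_n\in\{1,\dots,p\}$, in which each $s$ occurs with frequency within $\epsilon$ of $a_s$, such that
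$$(\lambda_{s_1}\otimes\dots\otimes\lambda_{s_n})(\Omega_n(\mu,\epsilon))\ge e^{-\epsilon n^2}.$$
\end{lemma}

\begin{proof}
Put $r=e^{-\epsilon n/T}$, and take $\mu_{s,r}\in\MM_c(A_r^T(\lambda_s))$ tending to $\mu_s$ in energy. Then $\mu_r=\sum a_s\mu_{s,r}\to\mu$ in energy. Fix $\theta\in(0,1)$ and let $n'=\lceil(1+\theta)n\rceil$. Draw $n'$ independent pairs $(s_i,w_i)$, choosing $s_i=s$ with probability $a_s$ and then $w_i$ with law $\mu_{s_i,r}$.

By Chebyshev's inequality, $\delta_\bw\to\mu$ and the frequencies of the labels tend to the $a_s$, in probability. The nonnegative variable $N[\bw]+b$ has mean $\EE(\mu_r)+b$. So on any event of probability $1-o(1)$ it takes a value at most $\EE(\mu)+b+o(1)$. We can therefore choose outcomes such that $w_i\in A_r^T(\lambda_{s_i})$, the frequencies converge, and $\bw$ approximates $\mu$.

By Lemma \ref{delete} with $c=\epsilon/(4T)$, deleting $o(n)$ points makes $\bw$ $\sqrt r$-separated. Delete further points until exactly $n$ remain, and renumber. If $\theta$ is small, (\ref{sub}) shows that for large $n$ the remaining configuration lies in $\Omega_n(\mu,\epsilon/2)$, and its frequencies are within $\epsilon$ of the $a_s$.

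Moving each point by less than $r$ multiplies each $|w_i^j-w_l^j|$ by $1+O(\sqrt r)$. Hence $\prod_iB(w_i,r)\subset\Omega_n(\mu,\epsilon)$ for large $n$. This product has measure at least $r^{Tn}=e^{-\epsilon n^2}$.
\end{proof}

The key point of the paper is that the converse holds.

\begin{theorem}\label{key}
For every $T>0$, each $\mu\in\CC_T(\lambda)$ is $\lambda$-accessible. For every $T>2m$, each $\lambda$-accessible measure belongs to $\CC_T(\lambda)$.
\end{theorem}

\begin{proof}
The first statement is Lemma \ref{sample} with $p=1$. For the second, let $\mu$ be $\lambda$-accessible, let $X=\supp\lambda$, and put
$$H_r:=\{x\in X:\ \lambda(B(x,r/2))<r^T\}.$$
Cover $X$ by $O(r^{-2m})$ Borel sets of diameter less than $r/2$. Each one that meets $H_r$ has mass less than $r^T$, so $\lambda(H_r)\le Cr^{T-2m}$.

Fix $M>1$ and let $n=\lceil M\log(1/r)\rceil$. For $\theta>0$ and small $r$, the configurations having at least $\theta n$ points in $H_r$ form a set of $\lambda^n$ measure at most
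$$2^n(1+\lambda(X))^n\,(Cr^{T-2m})^{\theta n}\le e^{-cn^2},\qquad c=\frac{(T-2m)\theta}{2M}.$$
If $\epsilon<c$ and $r$ is small, this set cannot cover $\Omega_n(\mu,\epsilon)\cap X^n$. Letting $\theta$ and $\epsilon$ tend to $0$ slowly, we get configurations in $X^n$, one for each small $r$, which approximate $\mu$ and have only $o(n)$ points in $H_r$. Delete those points, and apply Lemma \ref{delete} with the constant $1/(4M)$. We obtain $\sqrt r$-separated configurations $\bx$ of $n'=n-o(n)$ points of $X\setminus H_r$ which still approximate $\mu$.

Let $\tau_i$ be the uniform probability measure on the torus $\{w:|w^j-x_i^j|=r/4\text{ for all }j\}$. For $w$ on this torus, $B(w,r)\supset B(x_i,r/2)$, so $w\in A_r$. Also $\EE(\tau_i)=m\log(4/r)$. Thus $\tau=\frac1{n'}\sum\tau_i\in\MM_c(A_r)$ tends weakly to $\mu$, and by the separation
$$\EE(\tau)\le\Bigl(1-\frac1{n'}\Bigr)N[\bx]+O(\sqrt r)+\frac{m\log(4/r)}{n'}\le\EE(\mu)+\frac mM+o(1).$$
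Since $M$ is arbitrary, $\mu\in\CC_T(\lambda)$.
\end{proof}

By Proposition \ref{crit} and Theorem \ref{key}, the following three properties are equivalent: $\lambda$ is $T$-dense on $S$ for some $T>0$; it is so for all $T>2m$; every $\mu\in\MM_e(S)$ is $\lambda$-accessible. We then simply say that $\lambda$ is \emph{dense on} $S$.

\begin{lemma}\label{transfer}
Let $X\subset\C^m$ be a compact set carrying $\lambda$. Let $\Phi:X\to\C^{m'}$ be continuous, with $N(\Phi x,\Phi y)\le CN(x,y)+C'$ on $X\times X$ for some $C,C'>0$. If $\mu$ is $\lambda$-accessible, then $\Phi_*\mu$ is $\Phi_*\lambda$-accessible.
\end{lemma}

\begin{proof}
The measure $\mu$ is carried by $X$, and $\Phi_*\mu$ has finite energy. Put $G(x,y)=(C+1)N(x,y)-N(\Phi x,\Phi y)$ where $N(x,y)<\infty$, and $G=\infty$ elsewhere. Since $G\ge N-C'$, this kernel is lower semicontinuous and bounded below. If configurations $\bx\in X^n$ approximate $\mu$, then (\ref{lsc}) for $G$ gives $\limsup N[\Phi(\bx)]\le\EE(\Phi_*\mu)$. Hence for each $\epsilon$ there is $\epsilon'\le\epsilon$ such that $\Phi$ maps $\Omega_n(\mu,\epsilon')\cap X^n$ into $\Omega_n(\Phi_*\mu,\epsilon)$ for all large $n$.
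\end{proof}

\begin{definition}\label{nondeg}
A continuous function $f$ on a closed set $K\subset\C$ is \emph{nondegenerate} if each point of $K$ outside a polar set has a neighborhood $V$ and constants $a,c>0$ such that
$$|f(z)-f(\zeta)|\ge c|z-\zeta|^a\qquad\text{for } z,\zeta\in K\cap V.$$
\end{definition}

This includes functions holomorphic near $K$ and nowhere locally constant, the powers $x^\theta$ ($\theta>0$) on $[0,\infty)$, and real $C^1$ functions on an interval whose critical set is polar. We write $F(z):=(z,f(z))$.

\begin{proposition}\label{graph}
Let $f$ be nondegenerate on $K$, let $\lambda$ have compact support in $K$, and let $S\subset K$ be a bounded Borel set. Then $\lambda$ is dense on $S$ if and only if $F_*\lambda$ is dense on $F(S)$.
\end{proposition}

\begin{proof}
Let $V$ be a disk such that the inequality of Definition \ref{nondeg} holds on $X=K\cap\overline V$. Both $F|_X$ and its inverse preserve finiteness of energy and satisfy the hypothesis of Lemma \ref{transfer}. So $\lambda|_V$ is dense on $S\cap V$ if and only if $(F_*\lambda)|_{V\times\C}$ is dense on $F(S)\cap(V\times\C)$. These disks cover $K$ up to a polar set, whose image under $F$ has capacity zero. Now apply Corollary \ref{local}.
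\end{proof}

In the rest of this section $m=1$.

\begin{lemma}\label{fekete}
Let $L\subset\C$ be compact and nonpolar, and let $\beta>0$. Suppose that for every compact neighborhood $X$ of $L$,
$$\int_{X^n}\prod_{i<l}|x_i-x_l|^{\beta}\,d\lambda^n\ge\capa(L)^{\beta n^2/2}e^{-o(n^2)}.$$
Then $\mu_L$ is $\lambda$-accessible.
\end{lemma}

\begin{proof}
The integrand is $\exp(-\beta\binom n2N[\bx])$. Fix $\epsilon>0$. By (\ref{lsc}), compactness and the uniqueness of $\mu_L$, there are $c>0$ and a neighborhood $X$ of $L$ such that, for large $n$,
$$N[\bx]\ge I(\mu_L)+c\ \text{ on } X^n\setminus\Omega_n(\mu_L,\epsilon),\qquad N[\bx]\ge I(\mu_L)-\epsilon/\beta\ \text{ on }X^n.$$
The first inequality makes the integral outside $\Omega_n(\mu_L,\epsilon)$ negligible. The second then gives $\lambda^n(\Omega_n(\mu_L,\epsilon))\ge e^{-\epsilon n^2/2-o(n^2)}$.
\end{proof}

Let $\nu$ be a finite measure with compact nonpolar support $K$, and let $t_j$ be the least $L^2(\nu)$ norm of a monic polynomial of degree $j$. Recall that $\nu$ is \emph{regular} in the sense of \cite{StT} if $t_j^{1/j}\to\capa(K)$.

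\begin{corollary}\label{reg}
The following are equivalent: $\nu$ is regular; $\capa(A_r^T(\nu))\to\capa(K)$ as $r\to0$ for some $T>0$; this limit holds for every $T>2$.
\end{corollary}

\begin{proof}
Put $\kappa=\capa(K)$. Since $A_r$ lies within distance $r$ of $K$, we have $\limsup\capa(A_r)\le\kappa$. As in the proof of (ii)$\Rightarrow$(iii) above, $\capa(A_r)\to\kappa$ is then equivalent to $\mu_K\in\CC_T(\nu)$. By Theorem \ref{key}, it suffices to show that $\nu$ is regular exactly when $\mu_K$ is $\nu$-accessible. We use Heine's formula
$$\int_{K^n}\prod_{i<l}|x_i-x_l|^2\,d\nu^n=n!\prod_{j<n}t_j^2 .$$
If $\nu$ is regular, Lemma \ref{fekete} shows that $\mu_K$ is accessible.

The other direction is the sufficiency theorem of Stahl and Totik, which we can also deduce directly. Accessibility gives $\prod_{j<n}t_j^2\ge\kappa^{n^2}e^{-o(n^2)}$. Multiplication by Chebyshev polynomials of $K$ gives $t_{j+l}\le t_j\kappa^le^{o(l)}$ uniformly in $j$, and in particular $\limsup t_l^{1/l}\le\kappa$. If $t_j\le(\kappa e^{-\eta})^j$ for some $\eta>0$ and infinitely many $j$, then $\prod_{i<2j}t_i^2\le\kappa^{4j^2}e^{-2\eta j^2+o(j^2)}$ for these $j$, a contradiction.
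\end{proof}

\begin{remark}\label{centers}
Criterion $\Lambda^*$ is sometimes stated with $A_r\cap K$ in place of $A_r$. Suppose that $\capa(K\cap\overline{D(z,r)})\ge r^a$ for some $a$, all $z\in K$ and all small $r$; this holds for finite unions of nondegenerate continua. In the proof of Theorem \ref{key} we may then take for $\tau_i$ the equilibrium measure of $K\cap\overline{D(x_i,r/4)}$. So for such sets, and in particular for an interval, that version is necessary too. For general regular sets it is not (Example \ref{ex1}).
\end{remark}

\section{Bernstein-Walsh inequality and Bernstein-Markov property}

Let $K\subset\C$ be compact. Let $f,g$ be holomorphic on an open set $U\supset K$ and nonconstant on each component of $U$. As in \cite{BLTW}, $\FF_k$ is the set of functions $p(g(z))q(f(z))$ with $p,q$ polynomials of degree at most $k$. We first prove the Bernstein-Walsh estimate of that paper with no assumption on the position of $f(K)$, $g(K)$ or the polynomial hull of $K$.

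\begin{lemma}\label{BW}
If $L,X\subset U$ are compact and $L$ is nonpolar, there is $C>0$ such that $\|h\|_X\le e^{Ck}\|h\|_L$ for all $k$ and all $h\in\FF_k$.
\end{lemma}

\begin{proof}
The zeros of $f'g'$ form a countable set, so $f$ and $g$ are bi-Lipschitz on some nonpolar compact $L'\subset L$. Let $\omega=\mu_{L'}$. Given $a\in\C$, let $\zeta\in L'$ minimize $|f(\zeta)-a|$. Then
$$|f(z)-a|\ge\tfrac12|f(z)-f(\zeta)|\ge c|z-\zeta|\qquad\text{on }L'.$$
By Frostman's theorem, $\int\log|f-a|\,d\omega$ is therefore bounded below, uniformly in $a$. For large $|a|$ it equals $\log|a|+O(1)$. Hence
$$\log|f(z)-a|\le\int\log|f-a|\,d\omega+C_1\qquad(z\in X,\ a\in\C),$$
and similarly for $g$. Factoring $p$ and $q$ gives $\log|h(z)|\le\int\log|h|\,d\omega+2C_1k$ on $X$.
\end{proof}

A finite measure $\nu$ on $K$ is a \emph{strong Bernstein-Markov measure} for $\FF_k$ if, for every $Q\in C(K)$ and $\epsilon>0$, there is $C$ with
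$$\|he^{-kQ}\|_K\le Ce^{\epsilon k}\int_K|h|e^{-kQ}d\nu\qquad(h\in\FF_k,\ k\ge1).$$
The set $K$ is \emph{strongly regular} if it is not thin at any of its points \cite[Lemma 4.11]{BLTW}.

For a nonpolar compact set $E$, let $V_E^*(z)=I(\mu_E)+\int\log|z-\zeta|\,d\mu_E(\zeta)$ be its Green function. If $K$ is strongly regular and $w\in K$, then $E=K\cap\overline{D(w,\rho)}$ is nonpolar and $V_E^*(w)=0$; see \cite[Theorems 3.8.2 and 4.2.4]{R}.

We also need a two-constants estimate. Let $E\subset\overline{D(w,\rho)}$, and let $u$ be subharmonic near $\overline{D(w,3\rho)}$. Suppose $u\le M$ on that disk, where $M\ge0$, and $u\le0$ on $E$. Since $V_E^*\ge\log3$ on the circle $|z-w|=3\rho$, the maximum principle gives
\begin{equation}\label{two}
u\le MV_E^*\qquad\text{on }D(w,3\rho).
\end{equation}

\begin{theorem}\label{BM}
Let $K$ be a strongly regular compact set and $\nu$ a finite measure on $K$. Then $\nu$ is a strong Bernstein-Markov measure for $\FF_k$ if and only if it satisfies (\ref{Lam}) for some $T>0$, or equivalently for all $T>2$. In particular, the property does not depend on $f$ and $g$.
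\end{theorem}

\begin{proof}
By Proposition \ref{crit}, condition (\ref{Lam}) says that $\nu$ is $T$-dense on $K$.

\emph{Sufficiency.} We adapt the Cauchy estimate argument of \cite{StT,BL,BLTW}. By (\ref{Lam}), $\supp\nu=K$. So for each fixed $k$ the two norms are equivalent on the finite-dimensional span of $\FF_k|_K$. If the inequality fails for some $Q$, there are therefore $\eta>0$ and, along a sequence $k\to\infty$, functions $h_k\in\FF_k$ and points $w_k\to w$ in $K$ with
$$\|h_ke^{-kQ}\|_K=|h_k(w_k)|e^{-kQ(w_k)}=1,\qquad\int|h_k|e^{-kQ}d\nu\le e^{-\eta k}.$$
We may assume $Q(w)=0$. Put $\epsilon=\eta/(5T+4)$ and $u_k=\frac1k\log|h_k|$. Choose $\rho$ so that $\overline{D(w,3\rho)}\subset U$ and $|Q|\le\epsilon$ on the part of $K$ in this disk.

By Lemma \ref{BW}, the $u_k$ are uniformly bounded above on $\overline{D(w,3\rho)}$. Apply (\ref{two}) to $u_k-\epsilon$ and $E=K\cap\overline{D(w,\rho)}$. As $V_E^*$ is upper semicontinuous and vanishes at $w$, there is $\rho'<\rho/3$ with $u_k\le2\epsilon$ on $D(w,3\rho')$ for all $k$. Hence $|h_k'|\le e^{2\epsilon k}/\rho'$ on $D(w,2\rho')$.

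Let $r=e^{-5\epsilon k}$ with $k$ large, and let $z\in A_r\cap D(w,\rho')$. The disk $D(z,r)$ has mass at least $r^T$, so it contains a point $\zeta\in K$ with
$$|h_k(\zeta)|\le e^{(\epsilon-\eta)k}r^{-T}=e^{-3\epsilon k}.$$
Thus $|h_k(z)|\le(1+1/\rho')e^{-3\epsilon k}$, and so $u_k\le-2\epsilon$ on $A_r\cap D(w,\rho')$.

Let $L=K\cap\overline{D(w,\rho'/2)}$. As in the proof of Proposition \ref{crit}, there are compact sets $E_r\subset A_r\cap D(w,\rho')$, contained in neighborhoods shrinking to $L$, with $\limsup I(\mu_{E_r})\le I(\mu_L)$. Then $\mu_{E_r}\to\mu_L$ in energy. By upper semicontinuity of the logarithm,
$$\limsup V^*_{E_r}(w_k)\le V_L^*(w)=0.$$
Now (\ref{two}) for $u_k+2\epsilon$ and $E_r$ gives $\limsup u_k(w_k)\le-2\epsilon$. This contradicts $u_k(w_k)=Q(w_k)\to0$.

\emph{Necessity.} Let $V$ be a disk with $\overline V\subset U$ such that $g$ is bi-Lipschitz on $\overline V$. Let $L\subset K\cap V$ be compact and nonpolar, and let $X\subset K\cap V$ be a compact neighborhood of $L$ in $K$. Take $C$ from Lemma \ref{BW} with $\|h\|_K\le e^{Ck}\|h\|_L$. Choose a continuous $Q\ge0$ equal to $0$ on $L$ and to $C+1$ on $K\setminus X$. The Bernstein-Markov inequality gives
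$$\|h\|_L\le e^{o(k)}\Bigl(\int_X|h|\,d\nu+\nu(K)e^{-k}\|h\|_L\Bigr),\quad\text{hence}\quad\|h\|_L\le e^{o(k)}\int_X|h|\,d\nu,$$
uniformly for $h\in\FF_k$.

As in \cite[Proposition 5.1]{BLTW}, apply this in turn to each of the $n=k+1$ variables of $\prod_{i<l}(g(z_i)-g(z_l))$, starting from points where its modulus is maximal on $L^n$. That maximum is at least $\capa(g(L))^{\binom n2}$. As $X$ is arbitrary, we obtain the hypothesis of Lemma \ref{fekete} for $g(L)$, $\beta=1$ and $\lambda=g_*(\nu|_V)$.

By Theorem \ref{key} and Proposition \ref{crit}(iii), $\lambda$ is dense on $g(K\cap V)$. By Lemma \ref{transfer} for $g^{-1}$, $\nu|_V$ is dense on $K\cap V$. These disks $V$ cover $K$ up to a finite set, so Corollary \ref{local} finishes the proof.
\end{proof}

\section{Probabilistic results}

Now $K\subset\C$ is closed, possibly unbounded, $f:K\to\C$ is continuous, and $Q:K\to(-\infty,\infty]$ is lower semicontinuous. Put
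$$\psi(z):=Q(z)-\tfrac12\log\bigl[(1+|z|^2)(1+|f(z)|^2)\bigr].$$
Throughout this section we assume that $E_0:=\inf_{\MM(K)}E^Q<\infty$ and that
\begin{equation}\label{hyp}
\inf_K\psi>-\infty,\qquad\int_Ke^{-\alpha\psi}d\nu<\infty\ \text{ for some }\alpha>0.
\end{equation}
The $f$-admissible weights of \cite{BLTW} satisfy the stronger condition $\psi\to\infty$.

Let $\sigma_k$ be the law of the empirical measure under (\ref{prob}). We say that \emph{the LDP holds} if $0<Z_k<\infty$ for large $k$ and, for all Borel sets $\Gamma\subset\MM(K)$,
$$-\inf_{\Gamma^\circ}(E^Q-E_0)\le\liminf_{k\to\infty}\frac2{k^2}\log\sigma_k(\Gamma)\le\limsup_{k\to\infty}\frac2{k^2}\log\sigma_k(\Gamma)\le-\inf_{\overline\Gamma}(E^Q-E_0).$$
We also consider the free energy asymptotics
\begin{equation}\label{free}
\lim_{k\to\infty}Z_k^{2/k(k+1)}=e^{-E_0}.
\end{equation}

Adding a constant to $Q$, we assume $\psi\ge0$. From $|u-v|^2\le(1+|u|^2)(1+|v|^2)$ and $|u-v|\le|u|+|v|$ we get
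\begin{equation}\label{W}
W(x,y)\ge\psi(x)+\psi(y)\ge0,\qquad W(x,y)\ge\log(R/2)\ \text{ if }|x|,|y|\ge R.
\end{equation}
For $t\in\R$ put
$$S_t:=\{z\in K:Q(z)<t\},\qquad\nu_t:=\nu|_{S_t}.$$
By (\ref{hyp}), $S_t$ is bounded and $\nu_t$ is finite.

With $n=k+1$, define
$$Y_n(\Gamma):=\int_{\{\bz\in K^n:\,\delta_\bz\in\Gamma\}}e^{-\binom n2W[\bz]}d\nu^n,\qquad\ell_n(\Gamma):=-\binom n2^{-1}\log Y_n(\Gamma).$$
Then $Z_k=Y_n(\MM(K))$ and $\sigma_k=Y_n/Z_k$. Let $\nu'=e^{-\alpha\psi}\nu$, a finite measure. If $0<\theta<1$ and $\theta(n-1)\ge\alpha$, then (\ref{W}) gives
\begin{equation}\label{theta}
e^{-\binom n2W[\bz]}d\nu^n\le e^{-(1-\theta)\binom n2W[\bz]}d\nu'^{\,n}.
\end{equation}

The upper bound is standard and holds for every such $\nu$.

\begin{lemma}\label{upper}
The sublevel sets of $E^Q$ are compact, and $\liminf\ell_n(\Gamma)\ge\inf_\Gamma E^Q$ for every closed $\Gamma\subset\MM(K)$.
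\end{lemma}

\begin{proof}
The functional $E^Q$ is lower semicontinuous, and $\mu(|z|\ge R)^2\log(R/2)\le E^Q(\mu)$ for $R>2$. This gives the first claim.

Similarly, if a fraction $s$ of the points of $\bz$ have modulus at least $R$, then $s(s-1/n)\log(R/2)\le W[\bz]$. So a sequence with $n\to\infty$ and $W[\bz]$ bounded has tight empirical measures. By (\ref{lsc}),
$$\liminf_{n\to\infty}\ \inf\{W[\bz]:\ \delta_\bz\in\Gamma\}\ge\inf_\Gamma E^Q.$$
Use (\ref{theta}) and let $\theta\to0$.
\end{proof}

Thus the LDP and (\ref{free}) together are equivalent to the lower bound
\begin{equation}\label{lower}
\limsup_{n\to\infty}\ell_n(G)\le E^Q(\mu)\qquad\text{whenever $G\subset\MM(K)$ is open and }\mu\in G.
\end{equation}

\begin{theorem}\label{general}
Let $f$ be continuous and $Q$ lower semicontinuous, as above. The following are equivalent:
\begin{enumerate}
\item[(i)] the LDP and (\ref{free}) hold;
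\item[(ii)] for every $t\in\R$, the measure $F_*\nu_t$ is dense on $F(S_t)$; that is,
$$\liminf_{r\to0}\capa\bigl(O\cap A_r^5(F_*\nu_t)\bigr)\ge\capa\bigl(O\cap F(S_t)\bigr)$$
for every bounded open set $O\subset\C^2$.
\end{enumerate}
If $f$ is nondegenerate, they are also equivalent to
\begin{enumerate}
\item[(iii)] for every $t\in\R$ and every open disk $D$, $\ \liminf_{r\to0}\capa(D\cap A_r^3(\nu_t))\ge\capa(D\cap S_t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (ii) and (iii) follows from Propositions \ref{crit} and \ref{graph}. For the rest, note that
$$W[\bz]=N[F(\bz)]+2\int Q\,d\delta_\bz,\qquad E^Q(\mu)=\EE(F_*\mu)+2\int Q\,d\mu,$$
the latter for compactly supported $\mu$.

(ii)$\Rightarrow$(i). Let $G$ be open, $\mu\in G$, $E^Q(\mu)<\infty$ and $\epsilon>0$. Then $Q<\infty$ $\mu$-a.e. Since $W\ge0$, a suitable normalized restriction $\mu'$ of $\mu$ lies in $G$ and satisfies $E^Q(\mu')\le E^Q(\mu)+\epsilon$. We can choose it to be a finite convex combination $\sum a_s\mu_s$, where $\mu_s$ has compact support in a set $\{t_s-\epsilon\le Q<t_s\}$.

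By (ii), $F_*\mu_s\in\CC_5(F_*\nu_{t_s})$. Apply Lemma \ref{sample} to these measures with a small $\epsilon'\le\epsilon$. For large $n$, the set of $\bz\in\prod_iS_{t_{s_i}}$ with $F(\bz)\in\Omega_n(F_*\mu',\epsilon')$ has $\nu^n$ measure at least $e^{-\epsilon'n^2}$. If $\epsilon'$ is small enough, then on this set $\delta_\bz\in G$ and
$$W[\bz]\le\EE(F_*\mu')+\epsilon'+2\sum_s(a_s+\epsilon')t_s\le E^Q(\mu')+3\epsilon .$$
Hence $\limsup\ell_n(G)\le E^Q(\mu)+6\epsilon$, which proves (\ref{lower}).

(i)$\Rightarrow$(ii). Fix $t$ and $\mu\in\MM_c(S_t)$ with $\EE(F_*\mu)<\infty$, so that $E:=E^Q(\mu)<\infty$. We must show that $F_*\mu$ is $F_*\nu_t$-accessible. Let
$$\Omega_n'(\eta):=\{\bz\in K^n:\ d(\delta_\bz,\mu)<\eta,\ W[\bz]<E+\eta\}.$$

First we show that, for every $\eta>0$,
\begin{equation}\label{big}
\nu'^{\,n}(\Omega_n'(\eta))\ge e^{-o(n^2)}.
\end{equation}
Given $\gamma>0$, (\ref{lsc}) provides an open ball $G$ about $\mu$, of radius at most $\eta$, such that $W[\bz]\ge E-\gamma$ whenever $\delta_\bz\in G$ and $n$ is large. By (\ref{theta}),
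$$Y_n(G)\le\nu'(K)^ne^{-(1-\theta)\binom n2(E+\eta)}+\nu'^{\,n}(\Omega_n'(\eta))\,e^{-(1-\theta)\binom n2(E-\gamma)}.$$
If $(1-\theta)(E+\eta)>E$, the first term is negligible by (\ref{lower}). Letting $\theta,\gamma\to0$ gives (\ref{big}).

Next we claim that if $n\to\infty$, $\delta_\bz\to\mu$ and $\limsup W[\bz]\le E$, then only $o(n)$ points of $\bz$ lie outside $S_t$. For $\kappa>0$ let $\phi(s)=\min\{(s-t+\kappa)^+,\kappa\}$. The function $s-\phi(s)$ is continuous and nondecreasing. So the kernel $W(x,y)-\phi(Q(x))-\phi(Q(y))$ is lower semicontinuous and bounded below. Applying (\ref{lsc}) to it gives
$$\kappa\limsup\delta_\bz(Q\ge t)\le\limsup\int\phi(Q)\,d\delta_\bz\le\int\phi(Q)\,d\mu\le\kappa\,\mu(Q>t-\kappa).$$
Divide by $\kappa$ and let $\kappa\to0$ to obtain the claim.

Now fix $\epsilon>0$ and a small $\theta>0$, and let $n'=\lceil(1+\theta)n\rceil$. By the claim, if $\eta$ is small and $n$ is large, every $\bz\in\Omega'_{n'}(\eta)$ has at least $n$ points in $S_t$. Let $\by$ consist of $n$ such points. By (\ref{sub}),
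$$d(\delta_\by,\mu)\le\eta+3\theta,\qquad W[\by]\le(1+2\theta)^2(E+\eta).$$
For $\theta$ and $\eta$ small, lower semicontinuity gives $\int Q\,d\delta_\by\ge\int Q\,d\mu-\epsilon/4$, and therefore $F(\by)\in\Omega_n(F_*\mu,\epsilon)$. Since $\nu'\le\nu$, we conclude that
$$\nu'^{\,n'}(\Omega'_{n'}(\eta))\le2^{n'}(1+\nu'(K))^{n'}\,(F_*\nu_t)^n\bigl(\Omega_n(F_*\mu,\epsilon)\bigr).$$
By (\ref{big}), $F_*\mu$ is accessible.
\end{proof}

For continuous weights, (\ref{free}) can be omitted from (i). The idea is to assemble a system of $n$ points from two systems of about $n/2$ points.

\begin{lemma}\label{norm}
If $Q$ is real-valued and continuous, then the LDP implies (\ref{free}).
\end{lemma}

\begin{proof}
The numbers $c_n:=\ell_n(\MM(K))-E_0$ are finite for large $n$, and $\liminf c_n\ge0$ by Lemma \ref{upper}. We must show that $\limsup c_n\le0$. The LDP says that
\begin{equation}\label{shift}
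\ell_n(G)\le\inf_GE^Q+c_n+o(1),\qquad\ell_n(\Gamma)\ge\inf_\Gamma E^Q+c_n-o(1)
\end{equation}
for $G$ open and $\Gamma$ closed, whenever the infima are finite.

The support of a measure of finite energy $E^Q$ contains two points with different values of $f$. Restricting to small neighborhoods of them, we get probability measures $\mu_1,\mu_2$ of finite energy whose supports have compact neighborhoods $X_1,X_2$ in $K$ with $f(X_1)\cap f(X_2)=\emptyset$. Then $W$ is finite and continuous on $X_1\times X_2$. Put $\mu=\frac12(\mu_1+\mu_2)$ and $W_{12}=\iint W\,d\mu_1d\mu_2$, so that
$$E^Q(\mu)=\tfrac14E^Q(\mu_1)+\tfrac14E^Q(\mu_2)+\tfrac12W_{12}.$$

Fix $\gamma>0$ and a closed ball $\Gamma$ about $\mu$ with $\inf_\Gamma E^Q\ge E^Q(\mu)-\gamma$. Let $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$. For $s=1,2$, let $y_s$ be the $\nu^{n_s}$ integral of $\exp(-\binom{n_s}2W[\bz])$ over the $\bz\in X_s^{n_s}$ with $d(\delta_\bz,\mu_s)<\epsilon$. If $\epsilon$ is small and $n$ is large, juxtaposing configurations gives
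$$Y_n(\Gamma)\ge y_1y_2\,e^{-n_1n_2(W_{12}+\gamma)}.$$

Let $n'=\lceil(1+\theta)n/2\rceil$ with $\theta\le1/10$ small, and let $G_s$ be a sufficiently small open ball about $\mu_s$. For large $n$, every configuration of $n'$ points with empirical measure in $G_s$ contains $n_s$ points forming one of the configurations in the definition of $y_s$. By (\ref{W}), each remaining point $z$ contributes a factor at most $e^{-n_s\psi(z)}\le e^{-\alpha\psi(z)}$. Hence $Y_{n'}(G_s)\le C^ny_s$.

Combining these bounds with (\ref{shift}), and writing $\rho_n=\binom{n'}2/\binom n2\to(1+\theta)^2/4$, we obtain
$$E^Q(\mu)-\gamma+c_n\le\rho_n\bigl(E^Q(\mu_1)+E^Q(\mu_2)+2c_{n'}\bigr)+\tfrac12(W_{12}+\gamma)+o(1).$$
For $\theta$ small this yields $c_n^+\le\frac23c_{n'}^++2\gamma$ for all large $n$, where $n/2\le n'\le3n/5$. Iterating gives $\limsup c_n\le6\gamma$, and $\gamma$ is arbitrary.
\end{proof}

We arrive at the main result.

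\begin{theorem}\label{main}
Let $K\subset\C$ be closed, let $f$ be nondegenerate on $K$, and let $Q$ be real-valued and continuous. Assume (\ref{hyp}) and $E_0<\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] the LDP holds, with speed $k^2/2$ and good rate function $E^Q-E_0$;
\item[(ii)] $\nu$ satisfies (\ref{Lam}) for some $T>0$;
\item[(iii)] $\nu$ satisfies (\ref{Lam}) for every $T>2$.
\end{enumerate}
They imply (\ref{free}).
\end{theorem}

\begin{proof}
By Theorem \ref{general} and Lemma \ref{norm}, (i) implies (\ref{free}), and (i) holds exactly when $\nu_t$ is dense on $S_t$ for every $t$.

Suppose this is so, and let $D$ be a disk. For large $t$, the set $S_t$ contains all points of $K$ within distance $1$ of $D$. Then $D\cap K=D\cap S_t$, and $D\cap A_r^T(\nu)=D\cap A_r^T(\nu_t)$ for $r<1$. This gives (iii), which implies (ii).

Assume (ii) and fix $t$. Choose $t'>t$ so that $S_{t'}$ contains all points of $K$ within distance $3$ of $S_t$. For a disk $D$ of radius at most $1$ meeting $S_t$, we have $D\cap A_r^T(\nu)=D\cap A_r^T(\nu_{t'})$ for $r<1$. By Proposition \ref{crit}(iv), $\nu_{t'}$ is dense on $S_t$. Since $S_t$ is relatively open in $K$, Corollary \ref{local} shows that $\nu_t$ is dense on $S_t$.
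\end{proof}

Under the original hypothesis (\ref{md}), nondegeneracy can be replaced by H\"older continuity.

\begin{corollary}
Let $K$ be closed, $f$ locally H\"older continuous, and $Q$ real-valued and continuous. Assume (\ref{hyp}) and $E_0<\infty$. If (\ref{md}) holds for $z$ in each compact subset of $K$, with constants depending on the subset, then the LDP and (\ref{free}) hold.
\end{corollary}

\begin{proof}
Fix $t<t'$. There is $a\geq 1$ such that, for small $r$ and all $z\in S_t$, the set $K\cap D(z,r^a)$ lies in $S_{t'}$ and is mapped by $F$ into $B(F(z),r)$. By (\ref{md}), $F(S_t)\subset A_r^{aT}(F_*\nu_{t'})$ for small $r$. So $F_*\nu_{t'}$ is dense on $F(S_t)$, and by Corollary \ref{local} so is $F_*\nu_t$. Apply Theorem \ref{general}.
\end{proof}

\section{Some examples}

The range $T>2$ cannot be enlarged. For a small multiple of area measure on a disk, the sets $A_r^2$ are empty, although (\ref{md}) holds with $T=3$.

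Strong regularity cannot be dropped from Theorem \ref{BM}. Lebesgue measure on $[0,1]$ satisfies (\ref{Lam}) for $K=[0,1]\cup\{2\}$, so the LDP holds, but the Bernstein-Markov inequality fails at the point $2$.

\begin{example}\label{ex1}
\emph{The centers in $A_r$ must be allowed to leave $K$.} Let $\Delta$ be the union of the closed disks with centers $(j+i)/n$ and radii $e^{-n^4}$, for $0\le j\le n$ and $n\ge n_0$; here $i=\sqrt{-1}$. By subadditivity \cite[Theorem 5.1.4]{R}, $\capa(\Delta)<1/8$ for large $n_0$. The set $K=[0,1]\cup\Delta$ is compact and strongly regular. Let $\nu$ spread mass $e^{-\sqrt n}$ uniformly over each disk of generation $n$.

The class $\CC_3(\nu)$ contains the measures of finite energy on each of these disks. For $n=\lfloor\log^2(1/r)\rfloor$, the circles of radius $r/2$ about the centers of generation $n$ lie in $A_r^3$. Since $\log(1/r)/n\to0$, averages over these circles approximate in energy the uniform measure on any subinterval of $[0,1]$. By convexity and closedness, $\CC_3(\nu)$ contains $\MM_e([0,1])$, and then $\MM_e(K)$.

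So $\nu$ is regular and is a strong Bernstein-Markov measure. However, $\nu(D(x,r))$ decays faster than every power of $r$, uniformly for $x\in[0,1]$. Hence for every $T$ and all small $r$ we have $\capa(K\cap A_r^T)<1/8<\capa(K)$.
\end{example}

\begin{example}
\emph{For degenerate $f$ the answer depends on $f$.} Let $K$ be the unit square, $Q=0$ and $f(z)=\operatorname{Re}z$. Enumerate the rationals of $[0,1]$, and let $\nu$ spread mass $e^{-j^2}$ uniformly over the vertical segment above the $j$-th one.

The class $\CC_3(\nu)$ contains all measures of finite energy on finitely many of these segments. Such measures are dense in energy in $\MM_e(K)$, as one sees by mollifying and then taking Riemann sums in the horizontal variable. So (\ref{Lam}) holds.

On the other hand, the density in (\ref{prob}) vanishes unless the points lie on distinct segments. Thus $Z_k\le e^{-ck^3}$ for some $c>0$ and all large $k$, while $E_0<\infty$. By Lemma \ref{norm}, the LDP fails.
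\end{example}

\begin{example}
\emph{For discontinuous $Q$ the level sets matter.} Let $f(z)=z$, and let $\nu$ be Lebesgue measure on $K=[0,1]\cup[2,3]$. Let $Q_0=0$ on $[0,1]$ and $Q_0=M+1$ on $[2,3]$. Let $Q$ be obtained by lowering $Q_0$ to $M$ on the middle-thirds Cantor set of $[2,3]$. Then $Q$ is lower semicontinuous and defines the same ensembles as $Q_0$.

For large $M$, the arcsine measure of $[0,1]$ satisfies the Frostman inequalities for both weights. So the two minimal energies agree, and (\ref{free}) holds for $Q$. But the rate function is $E^{Q_0}-E_0$, which differs from $E^Q-E_0$ at the Cantor measure.

Thus, for discontinuous weights, the hypotheses of Theorem 5.8 in the arXiv version of \cite{BLTW} need to be supplemented. Theorem \ref{general} gives the exact condition.
\end{example}

\end{document}
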